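\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Comment on the Apollonian limit of random sequential adsorption: the exact rate of approach}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

Brilliantov {\it et al.} [1,2] considered random sequential adsorption of discs whose radii have density $\alpha r^{\alpha-1}$. From simulations and a heuristic treatment of the case $\alpha=\infty$, they concluded that the dimension $D_f$ of the pore space decreases to the dimension $\delta=1.3056\ldots$ [3] of the Apollonian gasket. Hassan [4] questioned this picture of ordering on the basis of the exact solution on a line, and proposed that the dimension is largest for the perfectly ordered pattern. None of these papers gives a proof or a rate of approach in the plane. Here we determine the first correction to the Apollonian value,
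\[
D_f=\delta+(\kappa+o(1))\,\alpha^{-\theta},\qquad \theta=\delta-\tfrac12=0.8056\ldots, \tag{1}
\]
with an explicit constant $\kappa>0$. The limit itself is not assumed in the proof.

Let $\Omega$ be the open unit square. Trial discs with radius $r$, centre $z$ and arrival time $t$ form a Poisson process of intensity $\alpha r^{\alpha-1}dr\,dz\,dt$. A trial is adsorbed if it lies in $\Omega$ and misses all discs adsorbed earlier. The cutoff $r\le1$ of [1] plays no role, and a change in the unit of length only changes the unit of time. The pore space $\mathcal R$ is $\overline\Omega$ with the interiors of all adsorbed discs removed. The precise form of (1) is as follows.

\medskip\noindent{\bf Theorem.} {\it Let $\kappa$ be the constant in (11), and let $0<\kappa_-<\kappa<\kappa_+$. For all sufficiently large $\alpha$, almost surely,
\[
\delta+\kappa_-\alpha^{-\theta}\le\dim_H\mathcal R\le\overline{\dim}_B\mathcal R\le\delta+\kappa_+\alpha^{-\theta}. \tag{2}
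\]
The same bounds hold for the exponent $\inf\{s:\sum r_i^s<\infty\}$ of the adsorbed radii.}

\medskip
The correction arises because a new disc misses its neighbours by gaps of relative size $1/\alpha$. A gap of width $g$ turns an Apollonian cusp into a channel of length $\sqrt g$, and we shall find that this adds an amount of order $g^\theta$ to the content of the packing. A similar exponent occurs for Julia sets of $z^2+c$. Havard and Zinsmeister [5] showed that the derivative of their dimension has order $(1/4-c)^{d-3/2}$ as $c\uparrow1/4$, where $d$ is the dimension at $1/4$. We borrow from Boyd [6] the decomposition of a curvilinear triangle along a chain of discs. Lemma 4 is a quantitative form of the remark in [1] that holes with more than three sides become negligible.

Throughout, $\epsilon=1/\alpha$ and $\tau=\epsilon^{9/10}$. An absolute constant $K\ge7$ will be fixed in Lemma 4. Unless stated otherwise, the constants in $O$, $\lesssim$ and $\asymp$ depend only on $K$ and $\kappa_\pm$.

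We begin with the exact Apollonian packing. Three mutually tangent discs with curvatures $a,b,c$ enclose a curvilinear triangle. Its inscribed disc has curvature $d=d(a,b,c)=a+b+c+2q$, where $q=\sqrt{ab+bc+ca}$. Oh and Shah [7, Corollary 1.8], extending Kontorovich and Oh [8], proved that the number of discs of curvature below $t$ in the Apollonian packing of this triangle is asymptotic to $h(a,b,c)\,t^\delta$, with $0<h<\infty$. The function $h$ is symmetric and homogeneous of degree $-\delta$, and
\[
h(a,b,c)=h(a,b,d)+h(a,c,d)+h(b,c,d). \tag{3}
\]
Put $y=(a+b,\,a+c,\,b+c,\,q)$. Then $d=\frac12(y_1+y_2+y_3)+2y_4$, and replacing $c$ by $d$ replaces $y$ by
\[
(y_1,\ y_1+y_2+2y_4,\ y_1+y_3+2y_4,\ y_1+y_4). \tag{4}
\]
Every inserted curvature is therefore a linear form in $y$ with non-negative coefficients. Comparing two triangles disc by disc gives
\[
t_1\le\tilde y_j/y_j\le t_2\ \text{ for all }j\quad\Longrightarrow\quad t_2^{-\delta}\le\tilde h/h\le t_1^{-\delta}. \tag{5}
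\]
The same comparison extends these facts to $a=0$. Write $h_0=h(0,1,1)$. If $a\le1\le c$ and $1\le c'/c\le1+O(c^{-1/2})$, then (5) gives
\[
h(a,c,c')=h_0c^{-\delta}\bigl(1+O(c^{-1/2})\bigr). \tag{6}
\]

For $T=(a,b,c)$ with $a\le b\le c$, the successive discs in the cusp between $a$ and $b$ have curvatures $c_n=c+2nq+n^2(a+b)$. The {\it children} $T'$ of $T$ are the triples $(a,c_{n-1},c_n)$ and $(b,c_{n-1},c_n)$, $n\ge1$. Their counting functions are $O((t/c_n)^\delta)$ by comparison with $(0,1,1)$. Dominated convergence thus gives $h(T)=\sum h(T')$. For $b=1$ and $m=a+1$ we have $c_n=(\sqrt c+n\sqrt m)^2(1+O(c^{-1/2}))$, so summing (6) yields
\[
h(a,1,c)=\frac{h_0}{\theta\sqrt m}\,c^{-\theta}\bigl(1+O(c^{-1/2})\bigr). \tag{7}
\]

Let $\Sigma$ be the compact space of triples $0\le a\le b\le c\le Kb$, taken up to scale. All children lie in $\Sigma$, since $c_n\le(3+2\sqrt3)c_{n-1}$. On continuous functions on $\Sigma$ define the Markov operator
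\[
\Pi\psi(T)=\sum_{T'}\frac{h(T')}{h(T)}\,\psi(T').
\]
Its ergodicity follows from a standard contraction argument. By (4), each coordinate $y_j'$ of a child $(a',c_{n-1},c_n)$ is the sum of two non-negative linear forms in $y$. One of them is always $a'+c_{n-1}$, and it is at least $y_j'/8$. So if the ratios $\tilde y_j/y_j$ for two triples lie in an interval, those for corresponding children lie in a subinterval at most $7/8$ as long. Corresponding descendants therefore approach each other uniformly in $\Sigma$. By (5), their weights in $\Pi^n$ have ratio at least some $p>0$. Hence $\lim_n\operatorname{osc}\Pi^n\psi\le(1-p)\operatorname{osc}\psi$. Applying this to $\Pi^j\psi$ and letting $j\to\infty$ shows that $\Pi^n\psi$ converges uniformly to a constant $\nu(\psi)$. This $\nu$ is the unique invariant probability measure of $\Pi$.

We can now write down $\kappa$. For a disc tangent to discs $A,B,C$, let $n_X$ be the unit vector from the centre of $X$ towards its centre. Its {\it weights} are defined by $\sum\lambda_Xn_X=0$ and $\sum\lambda_X=1$. For the inscribed disc of a tangent triple, Heron's formula gives $\sin\angle(n_B,n_C)=2d(q+b+c)/[(b+d)(c+d)]$, and hence
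\[
\lambda_A=\frac{(a+d)(q+b+c)}{2d^2}\qquad\text{and cyclically.} \tag{8}
\]
For disjoint discs $X,Y$ with curvatures $k_X,k_Y$ and mutual distance $g_{XY}$, put
\[
J_{XY}=\frac{\omega\,g_{XY}^\theta}{\sqrt{k_X+k_Y}},\qquad
\omega=\frac{h_0\sqrt\pi\,\Gamma(-\theta)}{2^\theta\,\Gamma(\frac12-\theta)}. \tag{9}
\]
Both gamma values are negative, so $\omega>0$. Let $\lambda_{n,1},\lambda_{n,2},\lambda_{n,3}$ be the weights (8) for the triple $(k_{n,1},k_{n,2},k_{n,3})=(a,b,c_{n-1})$. Writing $c'$ for the largest curvature of $T'$, define
\[
e(T)=\sum_{n\ge1}\sum_{j=1}^3\frac{2\omega\,\Gamma(1+\theta)}{(\lambda_{n,j}c_n)^\theta\sqrt{k_{n,j}+c_n}},\qquad
\ell(T)=\sum_{T'}h(T')\log\frac{c'}c. \tag{10}
\]
For $b=1$ the terms are $O(n^{\theta-2\delta})$. So $e/h$ and $\ell/h$ are positive continuous functions on $\Sigma$, and we set
\[
\kappa=\frac{\nu(e/h)}{\nu(\ell/h)}. \tag{11}
\]
This does not depend on $K$. For $\varepsilon>0$ put $u=h\sum_{j<n}\Pi^j\bigl((e-\kappa\ell)/h\bigr)$ with $n$ large. Then $u$ is continuous and homogeneous of degree $-\delta$, and
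\[
\Bigl|\sum_{T'}u(T')-u(T)+e(T)-\kappa\ell(T)\Bigr|\le\varepsilon h(T). \tag{12}
\]

We turn to the adsorption process, where discs never touch. The {\it neck} of two disjoint discs is the shortest segment joining them. If $g_{XY}(k_X+k_Y)<2$, then
\begin{quote}
$(*)$ a disc that misses $X$ and $Y$ and meets their neck has radius less than $g_{XY}$.
\end{quote}
Otherwise it contains a disc of radius $g_{XY}$ that meets the neck. The distances from the centre of that disc to $X$ and $Y$ add up to at most $g_{XY}+\frac12(k_X+k_Y)g_{XY}^2<2g_{XY}$, which is impossible.

The {\it hole} $H(T)$ of three adsorbed discs $T=(A,B,C)$ is the open triangle spanned by their centres, with the three discs removed. An open set is {\it vacant} if no adsorbed disc is entirely contained in it. Fix a small $\gamma>0$. We call $T$ {\it admissible} if $a\le b\le c\le Kb$ and $g_{XY}\max(k_X,k_Y)\le\gamma$ for all three pairs. The values $h(T)$, $u(T)$, $e(T)$ and $\ell(T)$ are computed from the curvatures alone.

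In the next three lemmas $\gamma$ and $\epsilon$ are sufficiently small, and the unit of length is chosen so that $b=1\ge a$. We write
\[
m=a+1,\qquad g=g_{AB}\le\gamma,\qquad \mu=g+\epsilon.
\]
Consider first a single insertion. Let $C$ have radius $r=1/c\le1$, and put $v=\sqrt{r-g/2}$. Assume that $v\ge\frac12\mu^{3/5}$ and $g_{AC},g_{BC}\le\zeta r$, where either $\zeta=O(\tau)$, or $\zeta\le\gamma$ and $r\ge1/K$. Note that $r\lesssim v^{5/3}$ and $\tau/v\lesssim\epsilon^{3/10}$.

\medskip\noindent{\bf Lemma 1.} {\it (i) There is a disc $D^*$ tangent to $A,B,C$, with centre $z^*$ in $H=H(A,B,C)$, whose weights satisfy $\lambda_A\asymp\lambda_B\asymp1$ and $\lambda_C\asymp v$. Its radius $r^*$ satisfies $r/r^*-1\asymp v$ and
\[
\frac r{r^*}=1+2\sqrt m\,v+O(r+\zeta),\qquad
\frac1{r^*}=d(a,1,c)\Bigl(1+O\bigl(\zeta+g/\sqrt r\bigr)\Bigr). \tag{13}
\]
(ii) Call a disc in $H$ regular if its centre is within $\epsilon^{1/4}r$ of $z^*$ and its distances $g_X$ to $X=A,B,C$ are at most $\tau r^*/\lambda_X$. The next trial contained in $H$ is regular except with probability $O(\alpha^{-100})$. Given that it is regular, its radius is $r^*(1+O(\tau))$, and the variables $\xi_X=\alpha\lambda_Xg_X/r^*$ have joint density $O(e^{-\sum\xi_X/2})$. They converge in law, uniformly as $\alpha\to\infty$, to independent standard exponentials.

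(iii) If $H$ is vacant, a regular trial is adsorbed. It divides $H$ into itself, three new necks and three disjoint vacant holes.}

\medskip\noindent{\it Proof.} For fixed $v_0>0$, the triples with $v\ge v_0$ are small perturbations of a compact family of tangent triples, whose weights (8) are positive. For $v<v_0$, with $v_0$ small, put the origin at the midpoint of the neck $AB$ and the $x$-axis perpendicular to it. If the distances from a point to $A$ and $B$ are $O(r)$, their sum is
\[
g+\tfrac12mx^2(1+O(r)). \tag{14}
\]
So the centre of $C$ has $|x|\asymp v\gg r$, say with $x>0$. Magnified by $1/r$, the picture near $C$ is close to a disc inscribed in a strip. There the next disc towards the neck has $n_A=(0,1)$, $n_B=(0,-1)$ and $n_C=(-1,0)$.

In both cases the map from centre and radius to $(g_A,g_B,g_C)$ has a uniformly invertible derivative, with rows $(n_X,-1)$, and second derivatives $O(1/r)$. The inverse function theorem gives $D^*$, together with a bi-Lipschitz chart of size $\asymp r$ around it. In the second case the $x$-components of $n_A$ and $n_B$ are positive with sum $\asymp v$, so $\lambda_C\asymp v$. Since all weights are positive, $z^*$ lies inside the triangle of centres.

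Next change the centre and radius of $C$ by $O(\zeta r)$ so that it touches $A$ and $B$. This changes $r^*$ by $O(\zeta r)$. The curvature vector $k$ of four circles satisfies $k^{\mathsf T}G^{-1}k=0$ whenever their matrix $G$ of inversive products is invertible [9]. Here $G$ has diagonal entries $1$ and off-diagonal entries $-1$, except that $G_{AB}=-1-\sigma$ with $\sigma=mg+ag^2/2$. For $d^*=1/r^*$ the relation reads
\[
(d^*-c)^2=2m(c+d^*)-\frac\sigma2(c+d^*)^2-\frac{(1-a)^2}{1+\sigma/2}.
\]
The disc towards the neck corresponds to the larger root,
\[
d^*=c+\frac{m-\sigma c+2\sqrt{q^2-\sigma c^2/2}}{1+\sigma/2},\qquad
q^2-\frac{\sigma c^2}2=c^2v^2\Bigl(m+ar+\frac{ag}2\Bigr). \tag{15}
\]
Because $r\lesssim v$, restoring the original $c$ changes this expression by a factor $1+O(\zeta)$. Both estimates in (13) follow. The relation $r/r^*-1\asymp v$ follows from (13) for $v<v_0$, and from compactness otherwise.

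For (ii), take a disc in $H$ with centre $z$ and radius $r'$, where $|z-z^*|\le r_\circ$ and $r_\circ$ is a small constant multiple of $r$. Expand the three distances about $z^*$ and average them with the weights. The linear terms in $z-z^*$ cancel, leaving
\[
\sum\lambda_Xg_X=r^*-r'+O(v|z-z^*|^2/r).
\]
Uniform invertibility gives $\sum\lambda_Xg_X\gtrsim v|z-z^*|$. Therefore
\[
r^*-r'=\bigl(1+O(|z-z^*|/r)\bigr)\sum\lambda_Xg_X. \tag{16}
\]
In particular an irregular disc with $|z-z^*|\le r_\circ$ has $r'\le r^*(1-\tau/2)$.

To treat the remaining centres, we check that the distance to $A\cup B\cup C$ has no local maximum in $H$ other than $z^*$. By strict convexity of the discs, a local maximum is equidistant from all three. Suppose $z,z'\in H$ are two such points, with $z'$ no farther from the discs than $z$. Write $z=\sum t_Xz_X$ as a convex combination of the centres. Then
\[
\sum t_X|z'-z_X|^2=\sum t_X|z-z_X|^2+|z'-z|^2,
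\]
which forces $z'=z$. On $|z-z^*|\ge r_\circ$ the distance is thus largest on the circle $|z-z^*|=r_\circ$ or on a neck. In either place it falls short of $r^*$ by $\gtrsim vr$. On the circle this is (16), and on the neck $AB$ it holds because $r^*-g/2\asymp v^2\gtrsim vr$. Since $v\gg\tau$, every irregular disc has $r'\le r^*(1-\tau/2)$.

Irregular trials therefore arrive at rate $O((r^*)^\alpha e^{-\alpha\tau/2})$. Regular trials arrive at rate $\gtrsim\epsilon^2(r^*)^{\alpha+2}$, and $r^*\gtrsim\epsilon^{6/5}$. This gives the probability bound. On the regular set the Jacobian of the chart is constant up to a factor $1+o(1)$. By (16), $(r'/r^*)^{\alpha-1}=\exp(-(1+o(1))\sum\xi_X)$ there. This proves (ii).

For (iii), any adsorbed disc that meets the vacant hole must meet a neck. The disc $D^*$ is at distance $\gtrsim r$ from the necks $AC$ and $BC$. Both $D^*$ and $C$ are at distance $\gtrsim v\gg g$ from the neck $AB$. By $(*)$, no adsorbed disc blocks a regular trial. The new necks have length $O(\epsilon^{3/10}r)$, so $(*)$ also shows that none of $A,B,C$ enters the new triangle of which it is not a vertex. $\square$

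\medskip
We now follow a whole chain. Start with an admissible triple $T=(A,B,C_0)$ whose hole is vacant. Let $C_{n+1}$ be the first trial contained in $H(A,B,C_n)$ after that hole is formed. From now on $r_n=1/c_n$ denotes the actual radius of $C_n$, and $v_n=\sqrt{r_n-g/2}$. Stop at the first $N$ with $v_N<\mu^{3/5}$. Stop earlier, and call this a {\it failure}, if a trial is irregular. The {\it children} of $T$ are the triples $(A,C_{n-1},C_n)$ and $(B,C_{n-1},C_n)$ formed by regular trials. By Lemma 1 they are admissible, and their holes are vacant when formed. The same lemma gives $v_{n+1}\asymp v_n$, $r_n-r_{n+1}\asymp r_nv_n$ and, for $n\ge1$,
\[
r_n-r_{n+1}=2\sqrt m\,r_nv_n\bigl(1+O((r_n+\tau)/v_n)\bigr). \tag{17}
\]
Hence $N=O(\alpha)$, and failure has probability $O(\alpha^{-99})$. Sums along the chain can be compared with integrals. For fixed $0\le p'<1$ and $2p>1+p'$,
\[
\sum_{r_n\le\rho}r_n^pv_n^{-p'}\lesssim\int_{g/2}^\rho\frac{x^{p-1}\,dx}{(x-g/2)^{(1+p')/2}}\lesssim\rho^{\,p-(1+p')/2}. \tag{18}
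\]

The next lemma is the source of the exponent $\theta$. We write $C=C_0$.

\medskip\noindent{\bf Lemma 2.} {\it If there is no failure, then}
\[
\sum_{T'}h(T')=h(T)+J_{AB}+O\bigl(g_{AC}+g_{BC}+\mu^{0.85}\bigr). \tag{19}
\]

\noindent{\it Proof.} Put $S_n=h(a,c_n,c_{n+1})+h(1,c_n,c_{n+1})$ and $\rho=\mu^{2/3}$. Let $k$ be the first index with $r_k\le\rho$. Then $1\le k<N$ and $r_k\asymp\rho$.

For $n<k$, equations (3), (5), (7) and (13) give
\[
S_n=h(a,1,c_n)-h(a,1,c_{n+1})+O\bigl(r_n^\theta(\tau+g/\sqrt{r_n})\bigr),
\]
with an additional $O(g_{AC}+g_{BC})$ when $n=0$. Here $\sum r_n^\theta=O(1)$ by (18), and $\sum_{n<k}r_n^{\theta-1/2}\lesssim\int_\rho^1x^{\theta-2}dx\lesssim\rho^{\theta-1}$. Telescoping and using (7), we obtain
\[
\sum_{n<k}S_n=h(T)-\frac{h_0r_k^\theta}{\theta\sqrt m}+O\bigl(g_{AC}+g_{BC}+\tau+g\rho^{\theta-1}+\rho^\delta\bigr).
\]
For $k\le n<N$, equations (6) and (17), with $\sqrt{r_n}\le r_n/v_n$, give
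\[
S_n=\frac{h_0}{\sqrt m}\int_{r_{n+1}}^{r_n}\frac{x^{\delta-1}\,dx}{\sqrt{x-g/2}}+O\Bigl(r_n^\delta\,\frac{r_n+\tau}{v_n}\Bigr).
\]
These errors add up to $O((\rho^\delta+\tau)\log(1/\mu))$. Extending the integral from $r_N$ down to $g/2$ costs $O(\mu^{\delta-1+3/5})$. Finally, for $r\ge g$,
\[
\int_{g/2}^r\frac{x^{\delta-1}\,dx}{\sqrt{x-g/2}}-\frac{r^\theta}\theta
=\Bigl(\frac g2\Bigr)^\theta\frac{\sqrt\pi\,\Gamma(-\theta)}{\Gamma(\frac12-\theta)}+O(gr^{\theta-1}). \tag{20}
\]
To see this, subtract $x^{\theta-1}$ from the integrand, extend the integral to infinity, and put $x=g/(2t)$. The coefficient of $(g/2)^\theta$ becomes $\int_0^1t^{-\theta-1}[(1-t)^{-1/2}-1]\,dt-1/\theta$, which is the analytically continued beta function $\mathrm B(-\theta,\frac12)$. Adding the two parts gives (19), since $g\rho^{\theta-1}\le\rho^\delta=\mu^{2\delta/3}$ and $2\delta/3>0.87$. $\square$

\medskip
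On the line, the dimension is located by finding a conserved moment [2,4]. Lemma 2 lets us build a nearly conserved quantity in the plane. Put $s_\pm=\delta+\kappa_\pm\epsilon^\theta$. With $u$ as in (12), define for admissible triples of any size
\[
f_\pm(T)=c^{\,\delta-s_\pm}\Bigl[h(T)+\epsilon^\theta u(T)+(1\pm\varepsilon)J_{AB}+(1\pm2\varepsilon)(J_{AC}+J_{BC})\Bigr]. \tag{21}
\]
This scales as length to the power $s_\pm$. For small $\gamma$ and $\epsilon$ we have $f_\pm\asymp b^{-s_\pm}$.

\medskip\noindent{\bf Lemma 3.} {\it There are $\varepsilon,\chi>0$, depending only on $K$ and $\kappa_\pm$, such that for every sufficiently small $\gamma$ and all sufficiently large $\alpha$,}
\[
\mathbb E\sum_{T'}f_+(T')\le(1-\chi\mu^\theta)f_+(T),\qquad \mathbb E\sum_{T'}f_-(T')\ge f_-(T). \tag{22}
\]

\noindent{\it Proof.} Fix $\varepsilon$ and $u$. Here $o(1)$ tends to zero with $\gamma$ and $\epsilon$, uniformly in $T$. Put $J=J_{AB}+J_{AC}+J_{BC}$. For each fixed $n$, the curvatures and weights at step $n$ are within $o(1)$ of their Apollonian values. By (18) the tails of the sums below are uniformly small, and failure contributes $O(\alpha^{-99})$. We evaluate $c^{\,s_\pm-\delta}\,\mathbb E\sum f_\pm(T')$ term by term.

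The $h$ terms carry factors $(c'/c)^{\delta-s_\pm}=1-\kappa_\pm\epsilon^\theta\log(c'/c)+O(\epsilon^{2\theta}\log^2(c'/c))$. Since $\theta<0.85$, Lemma 2 shows that they contribute
\[
h(T)+J_{AB}-\kappa_\pm\epsilon^\theta\ell(T)+o(\epsilon^\theta+J).
\]
By (12), the $u$ terms contribute $\epsilon^\theta[u(T)-e(T)+\kappa\ell(T)+O(\varepsilon)+o(1)]$.

Each old pair $AC$ and $BC$ occurs in exactly one child, as its pair of largest discs. These contribute $(1\pm\varepsilon+o(1))(J_{AC}+J_{BC})$.

Each new pair occurs in two children, apart from pairs at the end of the chain. A standard exponential variable has $\theta$th moment $\Gamma(1+\theta)$. By Lemma 1(ii), the three pairs created at a fixed step $n$ therefore contribute $(1+O(\varepsilon)+o(1))\epsilon^\theta$ times the $n$th term of $e(T)$. For every $n$, their conditional expectation is $O(\epsilon^\theta r_{n-1}^\delta v_{n-1}^{-\theta})$, to which (18) applies. The new pairs thus contribute $\epsilon^\theta[e(T)+O(\varepsilon)+o(1)]$.

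Adding these terms and subtracting (21), we find
\[
c^{\,s_\pm-\delta}\Bigl(\mathbb E\sum f_\pm(T')-f_\pm(T)\Bigr)
=\epsilon^\theta\bigl[(\kappa-\kappa_\pm)\ell(T)+O(\varepsilon)\bigr]\mp\varepsilon J+o(\epsilon^\theta+J).
\]
The constant in $O(\varepsilon)$ does not depend on $u$. Also $\ell(T)\asymp1$ and $\epsilon^\theta+J_{AB}\asymp\mu^\theta$. Choosing $\varepsilon$ small, and then $\gamma$ and $\epsilon$ small, proves (22). $\square$

\medskip
The lower bound in (2) now follows by the martingale method for random recursive constructions [10]. In this argument constants may depend on $\alpha$ and $\gamma$. Starting from an admissible triple $T_0$ with a vacant hole, form its children, their children, and so on. The subtree of a triple uses only trials contained in its hole after the hole is formed. Different children have disjoint holes, so their subtrees are conditionally independent. The number of children is bounded, and $c'/c$ is bounded and at least $1+1/K$. Put $w(T_0)=1$ and
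\[
w(T')=w(T)\,f_-(T')\Big/\,\mathbb E\Bigl[\sum_{T''}f_-(T'')\Bigm|T\Bigr],
\]
where $T''$ runs over the children of $T$. By (22), $w(T)\le f_-(T)/f_-(T_0)$, which decays geometrically with the generation.

The sum of $w$ over generation $n$ is a martingale of mean one. Its $n$th increment has second moment $\lesssim\mathbb E\sum w(T)^2$, which also decays geometrically. The martingale is therefore bounded in $L^2$, uniformly in $T_0$. The limits for the subtrees define a random measure $\mathfrak m$ on the infinite branches, non-zero with probability bounded below. Given the ancestry of $T$, the mass of the branches through $T$ has second moment $O(w(T)^2)$. Along a branch the closed holes shrink to a point of $\mathcal R$, so we may regard $\mathfrak m$ as a measure on $\mathcal R$.

For small $\rho$, take on each branch the first triple with $1/c\le\rho$. The holes of these triples are disjoint, with diameter $O(\rho)$ and area $\gtrsim\rho^2$. Each lies within distance $\rho$ of only boundedly many others. Hence, for fixed $T_0$,
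\[
\mathbb E\,(\mathfrak m\otimes\mathfrak m)\{|z-z'|\le\rho\}\lesssim\mathbb E\sum w(T)^2\lesssim\rho^{s_-}.
\]
By the energy criterion, $\dim_H\mathcal R\ge s_-$ whenever $\mathfrak m\ne0$.

To make this almost sure, take any finite configuration, and let $\rho$ be the radius of a largest empty disc. Adsorptions meeting this disc occur at rate $O(\rho^{\alpha+2})$. Inside it prescribe three equal discs of radius $\rho/4$, with mutual gaps $\gamma\rho/8$. Trials sufficiently close to each of these occur at rate $\gtrsim\rho^{\alpha+2}$. With probability bounded below, the next three adsorptions meeting the empty disc thus form an admissible triple with a vacant hole. So the conditional probability of $\dim_H\mathcal R\ge s_-$ is bounded below at all times. By L\'evy's zero--one law, this event has probability one.

The upper bound must also control the regions that the tree discards. Write $s=s_+\le3/2$ and $f=f_+$. Fix a large $\Theta$, and for open $V\subset\Omega$ put
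\[
X(V)=\Theta\,|\mathcal R\cap V|+\sum_{D\subset V}\min(r_D^s,\Theta r_D^2)\le\Theta|V|,
\]
where the sum is over adsorbed discs and $|\cdot|$ denotes area. Allow the process to start from any finite configuration of disjoint discs. Let $M$ be the supremum of $\mathbb EX(Q)/\mathrm{side}(Q)^s$ over all such configurations and all vacant open squares $Q\subset\Omega$. Let $\Lambda$ be the corresponding supremum of $\mathbb EX(H(T))/f(T)$ over admissible triples with vacant holes. Both are finite. We shall bound them independently of $\Theta$.

Disjoint discs of radius $O(\rho)$ that meet a segment of length $\rho$ satisfy $\sum r^s=O(\rho^s)$. Indeed, $O(2^j)$ of them have radius about $2^{-j}\rho$, and $s\ge\delta>1$. Now cut a vacant set $V$ into Whitney squares, whose sides are comparable to their distances from $\partial V$. A disc in $V$ either lies inside the square containing its centre or meets the boundary of that square, and its radius is at most a constant times the side. Consequently
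\[
\mathbb EX(V)\lesssim(M+1)\int_V\operatorname{dist}(z,\partial V)^{s-2}\,dz. \tag{23}
\]

\noindent{\bf Lemma 4.} {\it There are absolute constants $K$ and $L$ such that, for every small $\gamma$ and all sufficiently large $\alpha$, we have $M\le L(1+\Lambda)$ for all $\Theta$.}

\medskip\noindent{\it Proof.} Rescale a vacant square $Q$ to have side one. Let $K=1/\eta$ be a large power of two, and run the process until time $\eta^{-\alpha}$. In this proof implied constants are absolute, and dependence on $\eta$ is shown by a subscript. Call an adsorbed disc {\it inner} if it lies in $Q$. Let $Z$ be the union of $\partial Q$ and all other discs that meet $Q$ at the final time. For $\rho\le1$, only $O(1/\rho)$ of these other discs have radius at least $\rho$. Summing over dyadic radii, the points of $Q\setminus Z$ within distance $O(\rho)$ of $Z$ have area $O(\rho\log(2/\rho))$.

Fix a small $\xi>0$ and a grid of mesh $\xi/2$ in $Q$. With probability tending to one as $\alpha\to\infty$, the following two statements hold for all $r=\eta,\eta+\xi,\eta+2\xi,\ldots$ up to $1$. No trial in $Q$ of radius at most $r-\xi$ arrives before time $r^{-\alpha}$. Every cell contains the centre of a trial of radius at most $r+\xi$ arriving before that time. This is because the relevant Poisson means are at most $(1-\xi/r)^\alpha$ and of order $\xi^2(1+\xi/r)^\alpha$, respectively.

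Call this event $\mathcal E$. A trial inside an empty disc would have been adsorbed, so $\mathcal E$ has three consequences. All inner discs have radius greater than $\eta-\xi$. When an inner disc of radius $r$ is adsorbed, $Q$ contains no empty disc of radius $r+5\xi$. At the final time $Q$ contains no empty disc of radius $2\eta$.

We claim that if $\xi$ is small enough, depending on $\gamma$ and $\eta$, then on $\mathcal E$ there are $O_\eta(1)$ admissible triples of inner discs with vacant holes and the following property. The uncovered part of $Q$ outside their triangles of centres meets only $O(\eta^{-1}\log^2(1/\eta))$ squares of the grid of mesh $\eta$.

It suffices to verify this along a subsequence of any sequence of histories with $\xi\to0$. {\it Mark} the inner discs within distance $\eta$ of $Z$. Pass to a subsequence on which the inner discs converge, in order of arrival, and the marks are constant. The limiting radii are non-increasing and at least $\eta$. An unmarked limiting disc touches at least three earlier ones. Otherwise it could be moved and enlarged slightly, contradicting the second consequence of $\mathcal E$.

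For dyadic $\rho\in[\eta,1]$, let $G_\rho$ be the tangency graph of the limiting discs of radius at least $\rho$, drawn with straight edges between centres. By the area bound near $Z$, it has $O(\rho^{-1}\log(2/\rho))$ marked vertices. A plane graph with $n\ge3$ vertices extends to a triangulation with $3n-6$ edges. Since each unmarked vertex brings three edges, only $O(\rho^{-1}\log(2/\rho))$ edges need to be added to $G_\rho$. Call a vertex {\it exposed} if it lies on a face that is not a bounded triangle. An exposed vertex lies on the outer face of the triangulation or on a face with an added edge. So $G_\rho$ has $O(\rho^{-1}\log(2/\rho))$ exposed vertices.

By $(*)$, no disc meeting $\partial Q$ can enter the triangle of three almost tangent inner discs. A later disc in a bounded triangular face therefore touches all three of its discs, whether or not it is marked. It splits the face into three triangles. Thus a vertex of $G_\rho$ that is exposed in $G_\eta$ is already exposed in $G_\rho$. Summing over $\rho$, the exposed discs of $G_\eta$ have total radius $O(\log^2(1/\eta))$.

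Take the triples corresponding to the bounded triangular faces of $G_\eta$. Far along the subsequence they are admissible, since their radii lie in $[\eta/2,1/2]$ and their gaps tend to zero. Their holes are vacant. Their triangles cover every unexposed disc, and the boundary of their union consists of edges between exposed discs. An uncovered point outside this union is within $2\eta$ of $Z$ or of an inner disc. If that disc is unexposed, the segment from the point to it meets the boundary of the union. So the point is within $3\eta$ of $Z$ or of an exposed disc. The two area bounds now prove the claim.

On $\mathcal E$ the grid squares of side $\eta$ are vacant. The discs already adsorbed in $Q$, and all later discs in $Q$ that meet a grid line or an edge of a chosen triangle, contribute $O_\eta(1)$ to $X(Q)$. Everything else lies in a chosen hole or in one of the grid squares of the claim. The conditional expectation of $X(Q)$ is therefore at most
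\[
O_\eta(1+\Lambda)+O\bigl(\eta^{\delta-1}\log^2(1/\eta)\bigr)M.
\]
Choose $\eta$ so that the coefficient of $M$ is at most $1/4$. This fixes $K$.

Off $\mathcal E$, apply (23) to $Q$ with its $n$ inner discs removed. This gives the bound $O((M+1)(n+1))$. Here $n$ is at most $O(\eta^{-2})$ plus the number of trials in $Q$ of radius at most $\eta/2$, which has mean at most $2^{-\alpha}$. The complement of $\mathcal E$ thus contributes $o(1)(M+1)$ to the expectation. Taking the supremum gives $M\le O_\eta(1+\Lambda)+M/2$. $\square$

\medskip
To finish, run the chain in an admissible vacant hole, with $b=1$. By (18), the chain discs and all discs meeting its new necks contribute $O(1)$ to $X(H(T))$. The holes of the children contribute at most $\Lambda\,\mathbb E\sum f(T')$ in expectation, by the strong Markov property. By (14), the last hole $H(A,B,C_N)$ has width $O(\mu)$ and perimeter $O(\mu^{3/5})$. Its integral in (23) is therefore $O(\mu^{s-1+3/5})=O(\mu^{\theta+1/10})$. After a failure we apply (23) to the current hole, with the irregular disc removed if it was adsorbed. That integral is $O(1)$, and failure has probability $O(\alpha^{-99})$. Lemmas 3 and 4 now give
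\[
\frac{\mathbb EX(H(T))}{f(T)}\le\Lambda\bigl(1-\chi\mu^\theta+O(\mu^{\theta+1/10})\bigr)+O(1). \tag{24}
\]
Take $\gamma$ small and then $\alpha$ large. As $\mu\ge\epsilon$, taking the supremum over $T$ yields $\Lambda\le\Lambda(1-\chi\epsilon^\theta/2)+O(1)$. Hence $\Lambda$ and $M$ are $O(\alpha^\theta)$, uniformly in $\Theta$.

Taking $Q=\Omega$ and letting $\Theta\to\infty$, we conclude that almost surely $|\mathcal R|=0$ and $\sum r_i^s<\infty$. The $\rho$-neighbourhood of $\mathcal R$ then has area at most
\[
O(\rho)+\sum_i\min(\pi r_i^2,\,2\pi r_i\rho)\lesssim\rho^{2-s}\Bigl(1+\sum_ir_i^s\Bigr),
\]
so $\overline{\dim}_B\mathcal R\le s_+$. The same estimate shows that convergence of $\sum r_i^{s'}$ for some $1<s'<s_-$ would contradict $\dim_H\mathcal R\ge s_-$. This completes the proof of the theorem.

The theorem does not assert that the two dimensions in (2) coincide at fixed $\alpha$, and we have not evaluated (11) numerically. It does decide the direction of the effect of disorder in the plane. For large $\alpha$ the dimension lies strictly above the Apollonian value, and for each fixed $\lambda>1$ it is smaller at $\lambda\alpha$ than at $\alpha$ once $\alpha$ is large enough. The increase of dimension with order that Hassan [4] found for position-dependent deposition on a line therefore does not carry over to this model. Both features of (1) come from the open necks. Their contribution is positive because $\delta>1$, and it outweighs the ordinary errors of order $1/\alpha$ because $\delta<3/2$.

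\vspace{5mm}

\noindent [1] N. V. Brilliantov, Yu. A. Andrienko, P. L. Krapivsky and J. Kurths, Phys. Rev. Lett. {\bf 76} 4058 (1996).

\noindent [2] N. V. Brilliantov, Yu. A. Andrienko, P. L. Krapivsky and J. Kurths, arXiv:cond-mat/9806331 (1998).

\noindent [3] C. T. McMullen, Amer. J. Math. {\bf 120} 691 (1998).

\noindent [4] M. K. Hassan, Comment on ``Fractal formation and ordering in Random Sequential Adsorption'', arXiv preprint (July 1996).

\noindent [5] G. Havard and M. Zinsmeister, Commun. Math. Phys. {\bf 210} 225 (2000).

\noindent [6] D. W. Boyd, Aequationes Math. {\bf 7} 182 (1971).

\noindent [7] H. Oh and N. Shah, Invent. Math. {\bf 187} 1 (2012); arXiv:1004.2130.

\noindent [8] A. Kontorovich and H. Oh, J. Amer. Math. Soc. {\bf 24} 603 (2011).

\noindent [9] J. Kocik, A theorem on circle configurations, arXiv:0706.0372 (2007).

\noindent [10] R. D. Mauldin and S. C. Williams, Trans. Amer. Math. Soc. {\bf 295} 325 (1986).

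\end{document}
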